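\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\so}{\mathfrak{so}(3,1)}
\newcommand{\vv}{\mathfrak{v}}
\newcommand{\CC}{\mathfrak{C}}
\newcommand{\rhohyp}{\rho_{hyp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Generalized cusps without infinitesimal rigidity]{Convex projective 3-manifolds with generalized cusps, without infinitesimal rigidity}
\author{Claude}
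\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the complete structure on every orientable finite volume hyperbolic 3-manifold with $k\geq1$ cusps lies in a family of convex projective structures of dimension at least $k$ whose ends are generalized cusps of type at most 2. Ballas proved this for manifolds that are infinitesimally rigid relative to the boundary. We also control the cusps. If the hyperbolic structure is isolated among structures with hyperbolic cusps, then the type of each cusp can be prescribed to be 1, 2 or 3. If it is only isolated among structures with the same peripheral holonomy, then all cusps can be made type 3. The Borromean rings satisfy the last hypothesis but are not infinitesimally rigid.
\end{abstract}

\maketitle

Throughout, $M$ is a connected, orientable, complete hyperbolic 3-manifold of finite volume with $k\geq1$ cusps, and $\Gamma=\pi_1M$. A \emph{convex projective structure} identifies $M$ with a quotient $\Omega/\rho(\Gamma)$. Here $\Omega$ is an open subset of the projective sphere that is bounded and convex in some affine chart, and the \emph{holonomy} $\rho$ is a discrete faithful representation into $G=\operatorname{SL}_\pm(4,\R)$. The hyperbolic structure is an example, by the Klein model, and we write $\rhohyp$ for its holonomy. By Mostow--Prasad rigidity it has no complete hyperbolic deformations. This paper is about its convex projective deformations.

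The natural ends for such deformations are the \emph{generalized cusps} of Cooper--Long--Tillmann \cite{CLT}, which were classified by Ballas--Cooper--Leitner \cite{BCL1}. Each has a \emph{type} in $\{0,1,2,3\}$. Type 0 cusps are hyperbolic, and type 3 cusps have diagonalizable holonomy. For $\tau\in\{0,1,2,3\}^k$, let $\CC_\tau\subset\Hom(\Gamma,G)/G$ be the set of holonomies of convex projective structures whose $i$th end is a generalized cusp of type $\tau_i$. The \emph{local dimension} of a subset of $\Hom(\Gamma,G)/G$ is the largest $j$ such that its intersection with every neighborhood of $[\rhohyp]$ contains an embedded $j$-cell.

Let $m$ be the dimension of the kernel of the restriction map $H^1(M,\mathfrak{sl}_4\R)\to H^1(\partial M,\mathfrak{sl}_4\R)$, with coefficients twisted by $\rhohyp$. Following Heusener--Porti \cite{HP}, $M$ is \emph{infinitesimally rigid rel.\ $\partial M$} if $m=0$. Under this hypothesis, Ballas \cite[Thms 0.1 and 0.2]{Bal} constructs a $k$-dimensional family of structures through the hyperbolic one with cusps of type at most 2. Some member of the family has every cusp of type 1 or 2. Under the same hypothesis, Ballas--Danciger--Lee \cite{BDL} construct structures with type 3 cusps and deduce that the double of $M$ is convex projective. Both proofs use $m=0$ to show that the representation variety is smooth.

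Without that hypothesis, existence results have come from bending, and so they require totally geodesic surfaces; see Ballas--Marquis \cite{BM}, Bobb \cite{Bobb} and Monroe \cite{Mon}. Garc\'ia--Porti \cite{GP} also work without a rigidity hypothesis: for orbifolds with turnover ends, they determine the ends of any given deformation.

Our first result removes the hypothesis from \cite[Thm 0.2]{Bal}.

\begin{theorem}\label{main1}
Let $M$ be any orientable finite volume hyperbolic 3-manifold with $k\geq1$ cusps, and let $\tau\in\{1,2,3\}^k$. The set of holonomies of convex projective structures on $M$ whose $i$th end is a generalized cusp of type $0$ or $\tau_i$, for each $i$, has local dimension at least $k$.
\end{theorem}

In particular, the hyperbolic structure on a cusped orientable 3-manifold is never isolated among convex projective structures with generalized cusps. The family we find is subanalytic and may be singular. It contains a $k$-simplex with $[\rhohyp]$ as a vertex. Orientability cannot be dropped (Remark \ref{gieseking}).

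Next we count the cusps that stay hyperbolic. Let $d$ be the local dimension of $\CC_{(0,\ldots,0)}$. We will see that $d\leq m$, and that $d=0$ exactly when $[\rhohyp]$ is isolated in $\CC_{(0,\ldots,0)}$.

\begin{theorem}\label{main2}
Let $\tau\in\{1,2,3\}^k$.
\begin{enumerate}
\item Arbitrarily close to the hyperbolic structure there are structures as in Theorem \ref{main1} with at most $d$ cusps of type 0.
\item If $d=0$, then $\CC_\tau$ has local dimension at least $\tau_1+\cdots+\tau_k$.
\end{enumerate}
\end{theorem}

Part (2) contains \cite[Thm 0.1]{Bal}. It is stronger even when $m=0$, because the type of each cusp is prescribed. In \cite{Bal}, obtaining type 2 requires a condition on cohomology classes and obtaining type 1 requires a symmetry.

For type 3 cusps, less is needed. Call $M$ \emph{locally rigid rel.\ $\partial M$} if $[\rhohyp]$ is isolated among the classes whose restriction to each peripheral subgroup is conjugate to that of $\rhohyp$. This holds if $d=0$, but it also allows deformations with hyperbolic cusps, provided that they change a cusp shape.

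\begin{theorem}\label{main3}
If $M$ is locally rigid rel.\ $\partial M$, then arbitrarily close to the hyperbolic structure there are convex projective structures with every cusp of type 3. Consequently the double of $M$ admits a convex projective structure.
\end{theorem}

The complement of the Borromean rings is locally rigid rel.\ $\partial M$ and has $m=d=3$ (Proposition \ref{borromean}). So Theorem \ref{main3} strictly extends \cite[Thm 1.1]{BDL}.

We do not prove that every $M$ has a structure with no type 0 cusp, and we know of no counterexample. Theorem \ref{main3} reduces this question to manifolds with deformations that are trivial on every cusp, such as bending along a closed totally geodesic surface. Remark \ref{limit} shows why our method stops there.

The proofs replace transversality by parity. Projective duality fixes $\rhohyp$ and acts by $-1$ on all obstructions to deforming it. The deformations we want are therefore the zeros of an odd map with $k$ more unknowns than equations, and the Borsuk--Ulam theorem provides them. To see that the cusps change type, we use the fact that restriction to the boundary has isotropic image for Goldman's symplectic form.

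\subsection*{Organization of the paper}
Sections \ref{geometry} and \ref{cohomology} collect background. Section \ref{slice} constructs a slice for the peripheral representations that is compatible with duality. Section \ref{borsuk} builds a local model of $\Hom(\Gamma,G)/G$ and proves Theorem \ref{main1}. Section \ref{control} proves Theorems \ref{main2} and \ref{main3}, and Section \ref{examples} contains examples.

\section{Properly convex geometry}\label{geometry}

\subsection{Generalized cusps}
A \emph{generalized cusp} of $M$ is an end with a properly convex neighborhood $T^2\times[0,\infty)$ whose boundary is strictly convex. Let $\Delta_1,\ldots,\Delta_k$ be the peripheral subgroups. Choose a basis $(\mu_i,\lambda_i)$ of $\Delta_i$ that is positive for the boundary orientation.

A representation of $\Z^2$ with only positive eigenvalues can be made upper triangular. The logarithms of its diagonal entries are four homomorphisms $\Z^2\to\R$, called its \emph{weights}. The following combines \cite[Thm 0.2]{CLT} with the classification in \cite{BCL1}.

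\begin{theorem}\label{holonomy}
Suppose that $\rho\in\Hom(\Gamma,G)$ is sufficiently close to $\rhohyp$ and that each $\rho(\Delta_i)$ has only positive eigenvalues. Then $\rho$ is the holonomy of a convex projective structure on $M$ whose ends are generalized cusps. The type of the $i$th cusp is one less than the number of distinct weights of $\rho|_{\Delta_i}$.
\end{theorem}

\subsection{Subanalytic sets}
Analytic means real analytic, and subanalytic means globally subanalytic. We use the standard properties of subanalytic sets \cite{BiMi,DM}. They can be triangulated, dimension is additive over the fibers of a subanalytic map, and a subanalytic surjection has a subanalytic section. A subanalytic map on an open set is analytic on a dense open subset. We also need two quantitative facts.
\begin{itemize}
\item (\L ojasiewicz's inequality \cite{BiMi}.) Let $\Psi$ be analytic near a compact subanalytic set $K$ and have a zero in $K$. Then $\operatorname{dist}(y,K\cap\Psi^{-1}(0))^p\leq C|\Psi(y)|$ on $K$, for some $C$ and some integer $p\geq1$.
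\item (Puiseux's theorem with parameters \cite{Paw}.) Let $W$ be open and let $g:(0,1)\times W\to\R^n$ be bounded and subanalytic. There is an $N\geq 1$ such that, for $v_0$ in a dense open subset of $W$, the map $(s,v)\mapsto g(s^N,v)$ extends analytically to a neighborhood of $(0,v_0)$.
\end{itemize}

\begin{lemma}\label{generic}
If $S\subset\R^n$ is subanalytic and $\dim S\leq j$, then $S\cap\ker\pi$ is finite for almost every linear map $\pi:\R^n\to\R^j$.
\end{lemma}

\begin{proof}
The set of pairs $(y,\pi)$ with $y\in S\setminus\{0\}$ and $\pi y=0$ has dimension at most $\dim S+(n-1)j\leq nj$. So almost every fiber of its projection to $\pi$ is finite.
\end{proof}

The \emph{Borsuk--Ulam theorem} states that a continuous odd map $S^n\to\R^n$ has a zero. If the map is smooth and transverse to $0$, then the number of antipodal pairs of zeros is odd.

\section{Duality and twisted cohomology}\label{cohomology}

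We identify $\R^4$ with $\{(s,\zeta,\bar\zeta,t):s,t\in\R,\ \zeta\in\C\}\subset\C^4$ and give it the Lorentz form $2|\zeta|^2-2st$. The matrix $J$ of this form is antidiagonal with entries $-1,1,1,-1$. \emph{Duality} is the involution $\theta(g)=J(g^t)^{-1}J$ of $G$. Its fixed group is $O(3,1)$, which we take to contain $\rhohyp(\Gamma)$.

On $\g=\mathfrak{sl}_4\R$, duality acts by $a\mapsto-Ja^tJ$. Its $+1$ and $-1$ eigenspaces give the splitting $\g=\so\oplus\vv$ used in \cite{JM,HP}. Cohomology is twisted by $\rhohyp$ unless we say otherwise. The next lemma is known; see \cite{HP} and \cite[Lemmas 2.1 and 2.2]{Bal}.

\begin{lemma}\label{known}
\leavevmode
\begin{enumerate}
\item $\dim H^1(\Delta_i,\g)=6$.
\item $H^1(\Gamma,\so)$ has dimension $2k$ and injects into $\bigoplus_iH^1(\langle\mu_i\rangle,\so)$.
\item The image of $H^1(\Gamma,\vv)$ in $\bigoplus_iH^1(\Delta_i,\vv)$ has dimension $k$.
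\end{enumerate}
\end{lemma}

Thus the kernel of restriction in degree one lies in $H^1(\Gamma,\vv)$, and $\dim H^1(\Gamma,\vv)=k+m$.

\begin{lemma}\label{obstruction}
The kernel of $H^2(\Gamma,\g)\to\bigoplus_iH^2(\Delta_i,\g)$ has dimension $m$, and $\theta$ acts on it by $-1$.
\end{lemma}

\begin{proof}
The trace form is nondegenerate on each of $V=\so$ and $V=\vv$. By Poincar\'e--Lefschetz duality, the image of $H^2(M,\partial M;V)$ in $H^2(M;V)$ is dual to the image of $H^1(M,\partial M;V)$ in $H^1(M;V)$. These images are the kernels of restriction. In degree one the kernel is zero for $\so$ and has dimension $m$ for $\vv$.
\end{proof}

\section{The slice}\label{slice}

For $h,q\in\C$ put $n=|h|^2/2$ and
$$
A=\begin{pmatrix}0&q&n&h\bar q\\1&0&0&n\\0&h&0&q\\0&0&1&0\end{pmatrix},\qquad
A'=\begin{pmatrix}0&n&\bar q&\bar hq\\0&0&\bar h&\bar q\\1&0&0&n\\0&1&0&0\end{pmatrix}.
$$
Direct multiplication gives
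\begin{equation}\label{traces}
AA'=A'A,\qquad \tr A^2=4q,\qquad \tr AA'=3|h|^2.
\end{equation}
It also shows that if $z\in\C$ satisfies
\begin{equation}\label{quadric}
z^2=h\bar z+q,
\end{equation}
then $(1,z,\bar z,|z|^2-n)$ is a left eigenvector of $A$ and of $A'$, with eigenvalues $z$ and $\bar z$ respectively.

The real structure on $\C^4$ exchanges $A$ and $A'$. Hence $L(\zeta)=\frac12(\bar\zeta A+\zeta A')$ lies in $\g$ for every $\zeta\in\C$. For $\Im w>0$, define a representation $\sigma_{w,h,q}$ of $\Z^2=\langle\mu,\lambda\rangle$ by
$$\sigma_{w,h,q}(\mu)=\exp L(1),\qquad\sigma_{w,h,q}(\lambda)=\exp L(w).$$
The map $a\mapsto-Ja^tJ$ has the effect of replacing $h$ by $-h$ in both $A$ and $A'$. Therefore
\begin{equation}\label{dual}
\theta\circ\sigma_{w,h,q}=\sigma_{w,-h,q}.
\end{equation}

The representation $\sigma_{w,0,0}$ is the holonomy of a hyperbolic cusp of shape $w$. So we may fix $g_i\in O(3,1)$ conjugating $\rhohyp|_{\Delta_i}$ to $\sigma_{w_i^0,0,0}$, and we put $w^0=(w^0_1,\ldots,w^0_k)$.

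The cusps with $q=0$ are the ones used in \cite{BDL}. The next lemma is a reparametrization of the description of generalized cusps by their weights in \cite{BCL2}.

\begin{lemma}\label{weights}
\leavevmode
\begin{enumerate}
\item Let $u_1,u_2,u_3\in\C$ have the same modulus $r>0$, and put
$$h=2u_1u_2u_3/r^2,\qquad q=u_1^2+u_2^2+u_3^2.$$
Then $\sigma_{w,h,q}$ has positive eigenvalues, and its number of distinct weights is $1+\#\{u_1^2,u_2^2,u_3^2\}$. The pair $(h,q)$ determines $(u_1,u_2,u_3)$ up to finitely many choices.
\item There is a $c_1\in(0,1)$ such that $\sigma_{w,h,q}$ has positive eigenvalues and four distinct weights whenever $h\neq0$ and $|q|\leq c_1|h|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z_0=u_1+u_2+u_3$, and let $z_l=2u_l-z_0$ for $l=1,2,3$. Since $h\bar u_1=2u_2u_3$, and similarly for $u_2$ and $u_3$, the number $z_0$ solves \eqref{quadric}. So do the other $z_l$, because changing the signs of two of the $u_l$ preserves $h$ and $q$.

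Suppose the four solutions are distinct. Then they give an eigenbasis, and the weights are
\begin{equation}\label{xi}
\xi_j(\mu)=\Re z_j,\qquad\xi_j(\lambda)=\Re(\bar wz_j),\qquad 0\leq j\leq3.
\end{equation}
By continuity, \eqref{xi} lists the weights with multiplicity in all cases. Distinct $z_j$ give distinct weights because $w\notin\R$.

We have $z_0=z_1$ exactly when $u_2=-u_3$, and $z_2=z_3$ exactly when $u_2=u_3$. The other coincidences are similar. This gives the count. Finally, $(h,q)$ determines the $z_j$ up to order, and $2u_l=z_0+z_l$. This proves (1).

For $t>0$, conjugation by $\diag(1,t,t,t^2)$ takes the matrices $A,A'$ for $(th,t^2q)$ to $t$ times those for $(h,q)$. So in (2) we may assume $|h|=1$. When $q=0$, the solutions of \eqref{quadric} are $0$ and the three cube roots of $h$. Hence some $L(\zeta)$ has four distinct real eigenvalues. This is an open condition, and the circle $|h|=1$ is compact, so (2) follows.
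\end{proof}

Tangent vectors to a family of representations of $\Z^2$ are cocycles. Goldman's form \cite{Gol} assigns the number $\int_{T^2}\tr(v\cup v')$ to two of them. It depends only on their cohomology classes and is invariant under conjugation.

\begin{lemma}\label{form}
On the family $\sigma_{w,h,q}$, Goldman's form is $\frac12d\alpha$, where
$$\alpha=2\Re(\bar q\,dw)+\tfrac32|h|^2\,d(\Re w)+(\Im w)\Im(\bar h\,dh).$$
\end{lemma}

\begin{proof}
Both forms are analytic, so it is enough to compare them on some open set. The map $(w,u_1,u_2,u_3)\mapsto(w,h,q)$ is finite-to-one between 6-dimensional manifolds. It is therefore a local diffeomorphism near some point at which the $z_j$ are distinct.

Near that point the family can be diagonalized analytically, and Goldman's form is $\sum_jd\xi_j(\mu)\wedge d\xi_j(\lambda)$. Write $z_j=x_j+iy_j$. By \eqref{xi}, twice this form is the differential of
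$$\sum_j\big(\xi_j(\mu)\,d\xi_j(\lambda)-\xi_j(\lambda)\,d\xi_j(\mu)\big)=\sum_j\big(x_j^2\,d(\Re w)+x_jy_j\,d(\Im w)+(\Im w)\Im(\bar z_j\,dz_j)\big).$$
By \eqref{traces} we have $\sum z_j^2=4q$ and $\sum|z_j|^2=3|h|^2$. Moreover,
$$\sum_j\Im(\bar z_j\,dz_j)=4\sum_l\Im(\bar u_l\,du_l)=4r^2\,d\arg h=\Im(\bar h\,dh).$$
Substituting these three identities gives $\alpha$.
\end{proof}

Now fix $w$ with $\Im w>0$, and regard $\sigma^0=\sigma_{w,0,0}$ as a point of $G^2$. We use the cellular cochain complex $\g\to\g^2\xrightarrow{\delta}\g$ of the torus, twisted by $\sigma^0$.

\begin{lemma}\label{coordinates}
There are analytic coordinates $(\beta,w,h,q,\nu)$ on $G^2$ near $\sigma^0$ with the following properties.
\begin{enumerate}
\item The commuting pairs are those with $\nu=0$, and they equal $e^\beta\sigma_{w,h,q}e^{-\beta}$.
\item Duality preserves $w$ and $q$ and negates $h$.
\item The differentials $(dw,dh,dq)$ induce an isomorphism $H^1(\Z^2,\g)\to\C^3$.
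\item If $C\in\g$ is the logarithm of the commutator of a pair within $\epsilon$ of $\sigma^0$, then $\operatorname{dist}(C,\operatorname{im}\delta)=O(\epsilon|C|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The form $d\alpha$ is nondegenerate where $h=q=0$. So the tangent space of the slice injects into $H^1(\Z^2,\g)$, and by Lemma \ref{known}(1) it maps isomorphically onto it.

Let $\beta$ range over a $\theta$-invariant complement of the centralizer of $\sigma^0$ in $\g$. Let $\nu=(\nu_1,\nu_2)$ range over a $\theta$-invariant complement of $\ker\delta$ in $\g^2$. Then
$$\big(e^{\nu_1}e^\beta\sigma_{w,h,q}(\mu)e^{-\beta},\ e^{\nu_2}e^\beta\sigma_{w,h,q}(\lambda)e^{-\beta}\big)$$
is a local parametrization of $G^2$. It satisfies (3), and it satisfies (2) by \eqref{dual}.

The function $C$ vanishes where $\nu=0$, and its differential at $\sigma^0$ is $\delta$. Hence $C=\delta\nu+O(\epsilon|\nu|)$. Since $\delta$ is injective on the chosen complement, $|\nu|=O(|C|)$. This gives (1) and (4).
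\end{proof}

\section{The Borsuk--Ulam argument}\label{borsuk}

\subsection{A local model}
We use a Kuranishi-type reduction that is equivariant under duality. The fact that obstructions vanish on the boundary is also used in \cite{BDL}, where it gives smoothness when $m=0$.

\begin{proposition}\label{model}
There are a closed ball $U$ about the origin of $\C^k\times\R^{k+m}$, with coordinates $(q,x)$, and analytic maps
$$E:U\to\R^m,\qquad w,h:U\to\C^k,\qquad w(0)=w^0,$$
with the following properties. Put $X=E^{-1}(0)$.
\begin{enumerate}
\item There is an analytic family of representations $\rho_{q,x}$, $(q,x)\in X$, with $\rho_{0,0}=\rhohyp$. It induces a homeomorphism from $X$ onto a neighborhood of $[\rhohyp]$ in $\Hom(\Gamma,G)/G$.
\item The restriction $\rho_{q,x}|_{\Delta_i}$ is conjugate to $\sigma_{w_i,h_i,q_i}$ by a matrix depending analytically on $(q,x)$.
\item The maps $E$ and $h$ are odd in $x$, and $w$ is even in $x$.
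\item The derivative $\partial h/\partial x$ has rank $k$ at the origin.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a presentation $\langle\gamma_1,\ldots,\gamma_n\mid r_1,\ldots,r_l\rangle$ of $\Gamma$ whose 2-complex is homotopy equivalent to $M$. Its cochain complex $\g\to\g^n\to\g^l$ computes $H^*(\Gamma,\g)$.

For small $y\in\g^n$, let $\rho_y$ be the representation of the free group given by $\gamma_j\mapsto e^{y_j}\rhohyp(\gamma_j)$. Put $R(y)=(\log\rho_y(r_s))_s\in\g^l$. The map $R$ commutes with $\theta$, and its differential at $0$ is the coboundary map.

Choose $\theta$-invariant splittings
$$\g^n=B^1\oplus\mathcal Y,\qquad\g^l=B^2\oplus\mathcal K\oplus\mathcal L,$$
where $B^j$ denotes the coboundaries and $\mathcal K$ represents the kernel in Lemma \ref{obstruction}. Thus $\mathcal K\cong\R^m$, duality acts on $\mathcal K$ by $-1$, and $\mathcal L$ injects into $\bigoplus_iH^2(\Delta_i,\g)$.

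Since $\rhohyp$ is absolutely irreducible, $G/\{\pm I\}$ acts freely and properly by conjugation near it. So $\mathcal Y$ is a local slice for this action (see \cite{JM}). Hence a neighborhood of $0$ in $\mathcal Y\cap R^{-1}(0)$ is homeomorphic to a neighborhood of $[\rhohyp]$.

Let $\mathcal N$ be the set of small $y\in\mathcal Y$ for which the $B^2$-component of $R(y)$ vanishes. By the implicit function theorem, $\mathcal N$ is a $\theta$-invariant analytic manifold with $T_0\mathcal N\cong H^1(\Gamma,\g)$. Let $E$ be the $\mathcal K$-component of $R|_{\mathcal N}$. Then $E\circ\theta=-E$.

We claim that if $y\in\mathcal N$ is small and $E(y)=0$, then $R(y)=0$. We know that $R(y)\in\mathcal L$. Write $\mu_i$ and $\lambda_i$ as words in the generators. Their commutator is a product of conjugates of the $r_s^{\pm1}$, and so
$$\log\rho_y([\mu_i,\lambda_i])=\operatorname{res}_iR(y)+O(|y|\,|R(y)|),$$
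where $\operatorname{res}_i:\g^l\to\g$ is restriction of 2-cochains to the $i$th torus. By Lemma \ref{coordinates}(4), the class of $\operatorname{res}_iR(y)$ in $H^2(\Delta_i,\g)$ has size $O(|y|\,|R(y)|)$. Since restriction is injective on $\mathcal L$, we get $|R(y)|=O(|y|\,|R(y)|)$. This proves the claim.

Define $w_i,h_i,q_i$ on $\mathcal N$ by applying the coordinates of Lemma \ref{coordinates} to the pair $(\rho_y(\mu_i),\rho_y(\lambda_i))$ conjugated by $g_i$. Then (2) holds. Since $\theta$ fixes $g_i$, it preserves $w$ and $q$ and negates $h$. Let $x:\mathcal N\to H^1(\Gamma,\vv)\cong\R^{k+m}$ be the restriction of a $\theta$-equivariant linear projection of $\g^n$ onto the $(-1)$-eigenspace of $T_0\mathcal N$.

We check that $(q,x)$ are coordinates on $\mathcal N$. By parity, $dq$ and $dw$ vanish on $H^1(\Gamma,\vv)$, while $dx$ and $dh$ vanish on $H^1(\Gamma,\so)$. Suppose that a class in $H^1(\Gamma,\so)$ is killed by $dq$. On each cusp it is then represented by a variation of $w_i$ alone. Such a variation does not move $\sigma_{w,h,q}(\mu)$, so the class is zero by Lemma \ref{known}(2). Hence $dq:H^1(\Gamma,\so)\to\C^k$ is an isomorphism, and $(q,x)$ are coordinates.

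In these coordinates $\theta(q,x)=(q,-x)$, which gives (3). Item (4) follows from Lemmas \ref{known}(3) and \ref{coordinates}(3).
\end{proof}

We shrink $U$ so that Theorem \ref{holonomy} applies on $X$. By \eqref{traces}, the $i$th peripheral holonomy is unipotent exactly when $h_i=q_i=0$. So, near $[\rhohyp]$, the set $\CC_{(0,\ldots,0)}$ is identified with
$$Y_0=\{x:(0,x)\in X,\ h(0,x)=0\}.$$
This set is subanalytic and has dimension $d$ at the origin. By Proposition \ref{model}(4) it lies in an analytic manifold of dimension $m$, and so $d\leq m$.

\subsection{Proof of Theorem \ref{main1}}
Let $\kappa=(\kappa_{il})$ be a $k\times3$ array of complex numbers of modulus one. We say that $\kappa$ has \emph{type} $\tau$ if $\{\kappa_{i1}^2,\kappa_{i2}^2,\kappa_{i3}^2\}$ has $\tau_i$ elements for each $i$. For $a\in\C^k$ put
$$H_\kappa(a)_i=2\kappa_{i1}\kappa_{i2}\kappa_{i3}\,\frac{a_i^3}{|a_i|^2},\qquad Q_\kappa(a)_i=(\kappa_{i1}^2+\kappa_{i2}^2+\kappa_{i3}^2)\,a_i^2,$$
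with $H_\kappa(a)_i=0$ when $a_i=0$. These are the values of $h$ and $q$ in Lemma \ref{weights}(1) for $u_l=\kappa_{il}a_i$.

The map $H_\kappa$ is continuous, odd and finite-to-one. The map $Q_\kappa$ is even, and $|Q_\kappa(a)|\leq|H_\kappa(a)|^2$. On a small ball in $\C^k\times\R^{k+m}$, which can be chosen independently of $\kappa$, define
$$\Phi_\kappa(a,x)=\big(E(Q_\kappa(a),x),\ h(Q_\kappa(a),x)-H_\kappa(a)\big)\in\R^m\times\C^k.$$
By Proposition \ref{model}(3), $\Phi_\kappa$ is a continuous odd map from a ball in $\R^{3k+m}$ to $\R^{2k+m}$. It is also subanalytic. Let $Y_\kappa$ be its zero set.

The map $Y_\kappa\to X$, $(a,x)\mapsto(Q_\kappa(a),x)$, is finite-to-one, since the image point determines $H_\kappa(a)$. Suppose that $\kappa$ has type $\tau$. By Lemma \ref{weights} and Theorem \ref{holonomy}, the image of $(a,x)$ is the holonomy of a convex projective structure. Its $i$th cusp has type $\tau_i$ if $a_i\neq0$ and type $0$ if $a_i=0$.

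\begin{proof}[Proof of Theorem \ref{main1}]
Choose $\kappa$ of type $\tau$. It is enough to show that $Y_\kappa$ has dimension at least $k$ at the origin. Suppose not. By Lemma \ref{generic} there is a linear map $\pi:\R^{3k+m}\to\R^{k-1}$ such that the origin is isolated in $Y_\kappa\cap\ker\pi$. Then $(\Phi_\kappa,\pi)$ is an odd map to $\R^{3k+m-1}$ with no zero on a small sphere in $\R^{3k+m}$. This contradicts the Borsuk--Ulam theorem.
\end{proof}

\section{Controlling the cusps}\label{control}

\subsection{An isotropic cone}
On $\C^{3k}$, with coordinates $(w,h,q)$, let $\omega=\sum_id\alpha_i$, where $\alpha_i$ is the form of Lemma \ref{form} in the $i$th set of variables. Call a subanalytic set \emph{isotropic} if every analytic map from a ball into it pulls $\omega$ back to zero.

For $\epsilon>0$ let
$$\Lambda_\epsilon=\{(w,\,h/\epsilon,\,q/\epsilon^2):(q,x)\in X\},$$
where $w$ and $h$ are evaluated at $(q,x)$. Let $\widehat\Lambda$ be the set of limits of sequences $v_n\in\Lambda_{\epsilon_n}$ with $\epsilon_n\to0$. It is subanalytic, and it is invariant under $(w,h,q)\mapsto(w,th,t^2q)$ for $t>0$.

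The next lemma is a case of the familiar principle that limits of subanalytic isotropic sets are isotropic (compare \cite[Ch.\ VIII]{KS}).

\begin{lemma}\label{isotropic}
The set $\widehat\Lambda$ is isotropic.
\end{lemma}

\begin{proof}
An analytic map into $\Lambda_1$ lifts, on a dense open set, to an analytic map into $X$. Two tangent vectors to the lift are cocycles $v,v'$ of $\Gamma$, twisted by the representation at that point. The class $\tr(v\cup v')\in H^2(M,\R)$ vanishes on $[\partial M]$. By Proposition \ref{model}(2) and Lemma \ref{form}, this says that $\omega$ vanishes on the two vectors. So $\Lambda_1$ is isotropic. The rescaling multiplies each $\alpha_i$ by a constant, so every $\Lambda_\epsilon$ is isotropic.

Let $f:W\to\widehat\Lambda$ be analytic. After shrinking $W$ we may assume that $f$ is bounded and subanalytic. For each $v\in W$, the function $\epsilon\mapsto\operatorname{dist}(f(v),\Lambda_\epsilon)$ is subanalytic and has lower limit $0$ as $\epsilon\to0$. It therefore tends to $0$.

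Choose subanalytically a point $g(\epsilon,v)\in\Lambda_\epsilon$ nearest to $f(v)$. The map $g$ is bounded, because $(w^0,0,0)\in\Lambda_\epsilon$ for all $\epsilon$. Near a generic point of $W$, Puiseux's theorem extends $g(s^N,v)$ analytically to $s=0$, where it equals $f(v)$. The maps $g(s^N,\cdot)$ pull $\omega$ back to zero for $s>0$, and hence for $s=0$. Thus $f^*\omega$ vanishes on a dense set, and so it vanishes.
\end{proof}

The first consequence is that $j$ generic linear conditions on $h$ force at least $j+1$ cusps to move together.

\begin{lemma}\label{spread}
Let $0\leq j<k$. For almost every real linear map $\pi:\C^k\to\R^j$ there is a $c\in(0,1)$ with the following property. If a point of $X$ is sufficiently close to the origin and satisfies
$$h\neq0,\qquad\pi h=0,\qquad|q|\leq|h|^2,$$
then $|h_i|\geq c|h|$ for at least $j+1$ values of $i$.
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the cone of all $h\in\C^k$ that have at most $j$ nonzero coordinates and satisfy $(w^0,h,q)\in\widehat\Lambda$ for some $q$. On the subspace $w=w^0$ we have
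$$\omega=2\sum_i(\Im w_i^0)\,d(\Re h_i)\wedge d(\Im h_i).$$
This form does not involve $q$, and it is symplectic on each coordinate subspace $\C^j\subset\C^k$. Choosing $q$ as a subanalytic function of $h$ and applying Lemma \ref{isotropic}, we see that the form vanishes on the smooth part of $\mathcal H$. So $\dim\mathcal H\leq j$. Since $\mathcal H$ is a cone, Lemma \ref{generic} gives $\mathcal H\cap\ker\pi=\{0\}$ for almost every $\pi$.

Fix such a $\pi$ and suppose that no $c$ works. Then there is a sequence in $X$ tending to the origin and satisfying the three conditions, along which $h_i/|h|\to0$ for $k-j$ fixed values of $i$. Rescale by $\epsilon=|h|$ and pass to a convergent subsequence. The limit gives a unit vector in $\mathcal H\cap\ker\pi$, which is a contradiction.
\end{proof}

\subsection{Prescribing the types}

\begin{proof}[Proof of Theorem \ref{main2}]
For (1) we may assume that $d<k$. Let $\kappa$ have type $\tau$, and take $\pi$ as in Lemma \ref{spread} with $j=k-d-1$. By Lemma \ref{generic} there is a linear map $\ell:\R^{k+m}\to\R^d$ such that the origin is isolated in $Y_0\cap\ker\ell$. The odd map
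$$(a,x)\mapsto\big(\Phi_\kappa(a,x),\ \pi H_\kappa(a),\ \ell(x)\big)$$
takes values in a space of dimension $2k+m+j+d=3k+m-1$. So it has a zero $(a,x)$ on every small sphere.

If $a=0$, then $x$ is a small nonzero point of $Y_0\cap\ker\ell$, which is impossible. Hence $h=H_\kappa(a)\neq0$, and Lemma \ref{spread} shows that at least $k-d$ of the $a_i$ are nonzero. This proves (1).

Now let $d=0$. Let $Y^*_\kappa$ be the set of points of $Y_\kappa$ at which every $a_i$ is nonzero, and let $D$ be a small ball about the origin. We claim that $\dim(Y_\kappa^*\cap D)\geq k$ for every $\kappa$. If not, then the values of $H_\kappa(a)$ on $Y_\kappa^*\cap D$ form a set of dimension at most $k-1$. We may then choose $\pi$ above so that, in addition, $\ker\pi$ meets this set in finitely many points. But the zeros found above give nonzero points of this intersection that tend to $0$. This proves the claim.

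The arrays $\kappa$ of type $\tau$ with every $\kappa_{i1}=1$ form a semialgebraic set of dimension $\sum(\tau_i-1)$. So the triples $(\kappa,a,x)$ with such a $\kappa$ and $(a,x)\in Y_\kappa^*\cap D$ form a subanalytic set of dimension at least $\sum\tau_i$. This set maps into $\CC_\tau$. The map is finite-to-one, because by Lemma \ref{weights}(1) the pair $(h_i,q_i)$ determines $(a_i,\kappa_{i2}a_i,\kappa_{i3}a_i)$ up to finitely many choices. Since $D$ can be taken arbitrarily small, (2) follows.
\end{proof}

\subsection{Type 3 cusps}
When $d>0$, the zeros found so far could all lie in $Y_0$. To move off $Y_0$ we make $q$ small and nonzero, and then compare $|h|^2$ with $|q|$. The next lemma will give solutions at which these two quantities are not comparable. It is an analytic version of the algebraic Borsuk--Ulam theorem, in which zeros are found in an extension of odd degree (see \cite[Ch.\ 4]{Pf}).

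\begin{lemma}\label{parity}
Let $\Psi(e,x)\in\R^n$ and $f(e,x)\in\C^k$ be analytic near $K=[0,e_0]\times S^n$, with $\Psi$ odd in $x$. Suppose that $|f|^2\leq Ce$ at every zero of $\Psi$ in $K$. Then there is a sequence of zeros of $\Psi$ along which $e>0$, $e\to0$ and $|f|^2/e\to0$.
\end{lemma}

\begin{proof}
The map $\Psi$ has zeros, by the Borsuk--Ulam theorem. Let $p$ be an exponent in \L ojasiewicz's inequality for $\Psi$ on $K$. For a linear map $\ell:\R^{n+1}\to\R^n$ put
$$\Psi_\ell(e,x)=\Psi(e,x)-e^{2p}\ell(x).$$
For $e>0$ this is a submersion as a function of $(e,x,\ell)$. By Sard's theorem we may choose $\ell$ so that $\Psi_\ell$ is transverse to $0$ on $\{e>0\}$.

The zero set of $\Psi_\ell$ in $\{e>0\}$ is then a smooth subanalytic curve, on which the function $e$ has finitely many critical values. So for all small $e>0$ the map $\Psi_\ell(e,\cdot)$ is transverse to $0$, and it has an odd number of antipodal pairs of zeros.

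Each of these zeros is given by a convergent Puiseux series $x(s)$, where $e=s^N$, $s>0$, and $N$ is minimal. The identity $\Psi_\ell(s^N,x(s))=0$ also holds for small negative $s$. So if $N$ is even, then $x(-s)$ is another of these series, with the same $N$. It differs from $x(s)$ because $N$ is minimal, and from $-x(s)$ because $x(0)\neq0$. Thus $s\mapsto-s$ is a fixed point free involution on the antipodal pairs with even $N$. The total number of pairs is odd, so some series has odd $N$.

Along this series $|\Psi|=O(e^{2p})$. By \L ojasiewicz's inequality there is a zero $(e',x')$ of $\Psi$ within $O(e^2)$ of $(e,x(s))$. Therefore
$$f(s^N,x(s))=f(e',x')+O(e^2)=O(s^{N/2}).$$
The left side is analytic in $s$ and $N$ is odd, so it is in fact $O(s^{(N+1)/2})$. Hence $f(e',x')=o(e^{1/2})$. Since $e'/e\to1$, the zeros $(e',x')$ give the required sequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
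Take $\pi:\C^k\to\R^{k-1}$ and $c$ from Lemma \ref{spread}, and take $c_1$ from Lemma \ref{weights}(2). Consider a point of $X$ near the origin with
$$h\neq0,\qquad\pi h=0,\qquad|q|\leq c_1c^2|h|^2.$$
By Lemma \ref{spread}, it satisfies $h_i\neq0$ and $|q_i|\leq c_1|h_i|^2$ for every $i$. So all of its cusps have type 3. We must show that such points accumulate at the origin. Suppose they do not. Then, near the origin,
\begin{equation}\label{bound}
|h|^2\leq C|q|\quad\text{on}\quad X\cap\{\pi h=0\}.
\end{equation}

Fix $\hat q\in\C^k$ with $|\hat q|\leq1$, and fix a small $r>0$. For $x$ on the sphere of radius $r$ in $\R^{k+m}$, put
$$\Psi(e,x)=\big(E(e\hat q,x),\ \pi h(e\hat q,x)\big)\in\R^{k+m-1},\qquad f(e,x)=h(e\hat q,x).$$
By \eqref{bound}, Lemma \ref{parity} applies. Pass to a subsequence of the resulting zeros along which $x$ converges, say to $x_r$. Then $|x_r|=r$ and $x_r\in Y_0$. Rescaling by $\epsilon=\sqrt e$ shows that
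$$\big(w(0,x_r),\,0,\,\hat q\big)\in\widehat\Lambda.$$

The representation $\rho_{0,x_r}$ is not conjugate to $\rhohyp$, and its peripheral restrictions are conjugate to $\sigma_{w_i(0,x_r),0,0}$. Since $M$ is locally rigid rel.\ $\partial M$, we have $w(0,x_r)\neq w^0$ for small $r$. On the other hand, $w(0,x_r)\to w^0$ as $r\to0$.

It follows that the subanalytic set $P=\{(w,q):(w,0,q)\in\widehat\Lambda\}$ has an infinite fiber over every $\hat q$ in the unit ball of $\C^k$. Hence $\dim P\geq2k+1$. But on the subspace $h=0$ we have $\omega=2\sum_i\Re(d\bar q_i\wedge dw_i)$, which is a symplectic form on $\C^{2k}$. So Lemma \ref{isotropic} gives $\dim P\leq2k$. This contradiction proves the first statement.

The second statement follows as in \cite{BDL}. By \cite{BCL1}, a type 3 end has a neighborhood that is the quotient of
$$\{[v_1:v_2:v_3:t]:v_j>0,\ 0<t\leq v_1^{\psi_1}v_2^{\psi_2}v_3^{\psi_3}\}$$
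by a diagonal group, where $\psi_j>0$ and $\sum\psi_j=1$. Allowing $t=0$ attaches a totally geodesic boundary torus. Allowing $|t|\leq v_1^{\psi_1}v_2^{\psi_2}v_3^{\psi_3}$ gives a convex thickening, so this torus is principal in the sense of \cite{BDL}. By \cite[Thm 1.4]{BDL}, the double of a properly convex 3-manifold along principal totally geodesic boundary tori admits a properly convex structure.
\end{proof}

\section{Examples}\label{examples}

\subsection{The Borromean rings}

\begin{proposition}\label{borromean}
The complement $M$ of the Borromean rings has $m=d=3$ and is locally rigid rel.\ $\partial M$. In particular, it admits convex projective structures with three cusps of type 3.
\end{proposition}

\begin{proof}
Monroe \cite[Thm 1.6]{Mon} shows that $\dim H^1(\Gamma,\vv)=6$, so $m=3$. Monroe also observes that the three parabolic directions are integrated by bending. We need to know how this bending changes the cusp shapes.

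Draw the link as three ellipses, with the $j$th in the $j$th coordinate plane. The three coordinate reflections may be taken to be isometries of $M$. Their fixed sets $\Pi_1,\Pi_2,\Pi_3$ are totally geodesic and pairwise orthogonal, and we co-orient them by the coordinate directions. They cut the $j$th cusp torus into eight congruent rectangles. The surface $\Pi_j$ meets this torus in two longitudes, and the other two surfaces meet it in four meridians, which alternate between them.

For $s\in\R^3$ we bend along all three surfaces at once, as in \cite{JM,Bobb}. For each lift $P$ of a component of $\Pi_j$, let $g_P$ be the projective transformation that fixes the span of $P$ pointwise and multiplies its normal by $e^{s_j}$. Fix a basepoint $o\in\mathbb H^3$. If a generic path from $o$ to $\gamma o$ crosses $P_1,\ldots,P_n$ with signs $\epsilon_1,\ldots,\epsilon_n$, put
$$\rho_s(\gamma)=g_{P_1}^{\epsilon_1}\cdots g_{P_n}^{\epsilon_n}\,\rhohyp(\gamma).$$
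This defines a representation, because $g_P$ and $g_{P'}$ commute whenever $P$ and $P'$ meet.

Choose a real basis in which the meridional and longitudinal translations of the $j$th cusp are generated by $E_{12}+E_{24}$ and $E_{13}+E_{34}$, where the $E_{ab}$ are elementary matrices. Suppose that the surfaces cut the meridian into segments of lengths $l_n$, and let $S_n$ be the total signed bending before the $n$th segment. The total bending around the meridian is zero, so its holonomy becomes
$$\prod_n\exp\big(l_n(e^{-S_n}E_{12}+e^{S_n}E_{24})\big).$$
Conjugating by a matrix $\exp(tE_{12})$ and by a matrix $\diag(1,t',1,1)$ turns this into the meridional translation of length
$$\Big(\sum l_ne^{S_n}\Big)^{1/2}\Big(\sum l_ne^{-S_n}\Big)^{1/2}.$$
The same holds for the longitude, with the index 3 in place of 2, and the two normalizations do not affect each other.

So each cusp remains hyperbolic and rectangular. Put $b_j=\log\cosh(s_j/2)$, with indices taken mod 3. On the $j$th cusp, the logarithm of the ratio of longitude to meridian changes by $b_{j+1}+b_{j+2}-b_j$. The sum of these three changes is
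$$b_1+b_2+b_3=\tfrac18|s|^2+O(|s|^4),$$
which is positive for $s\neq0$.

Thus $[\rho_s]=[\rho_{0,x(s)}]$ for an analytic map $s\mapsto x(s)\in Y_0$. Since $w$ is even, we have $w(0,x)=w^0+O(|x|^2)$. The last display then gives $|s|=O(|x(s)|)$, so $x(s)$ is an immersion at $0$.

The set $Y_0$ lies in a manifold of dimension $m=3$. Near the origin it is therefore exactly the image of $x(s)$. So $d=3$, and every nonzero point of $Y_0$ near the origin changes some cusp shape. Hence $M$ is locally rigid rel.\ $\partial M$, and Theorem \ref{main3} applies.
\end{proof}

\subsection{Limits of the results}

\begin{remark}\label{gieseking}
Theorem \ref{main1} fails for the non-orientable Gieseking manifold $N$. Its orientation cover is the figure-eight knot complement, which has $m=0$ \cite{HP}. By Lemma \ref{obstruction}, $H^2(N,\vv)$ injects into the part of $H^2(T^2,\vv)$ that is invariant under the covering involution.

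The space $H^2(T^2,\vv)$ is dual to the line $H^0(T^2,\vv)$. The involution fixes this line pointwise and reverses the orientation of $T^2$. So $H^2(N,\vv)=0$, and since $\chi(N)=0$ we get $H^1(N,\vv)=0$.

Duality therefore acts trivially on the manifold $\mathcal N$ built as in the proof of Proposition \ref{model}. Every nearby representation is then conjugate into $O(3,1)$. By Mostow--Prasad rigidity, the only discrete faithful one is the hyperbolic holonomy.
\end{remark}

\begin{remark}\label{limit}
Sections \ref{borsuk} and \ref{control} use only the formal properties in Proposition \ref{model} and the isotropy of the sets $\Lambda_\epsilon$. These properties do not force any cusp to change type. For example, take $k=m=1$ and $x=(t,y)$, with
$$E=t^3,\qquad h=t,\qquad w=w^0.$$
All of the properties hold, yet $h$ vanishes on $X$. Here the variable $y$ behaves like bending along a closed totally geodesic surface. We do not know whether a hyperbolic manifold can have a local model of this kind.
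\end{remark}

\end{document}
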